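\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\res}{res}

\title[The period determinant and the bilinear relations]
{The determinant of the Abelian integral matrix\\ via Riemann's bilinear relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h$ be a complex polynomial of degree $n+1$ in two variables whose top
homogeneous part has no multiple factors. Integrating $n^2$ standard monomial
1-forms over a homology basis of the curve $h=t$ gives a square matrix, whose
determinant was found by A.~A.~Glutsyuk in 2000.

We give a short direct proof of his formula, including the numerical constant.
Riemann's bilinear relations express the determinant through the leading terms
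of the forms at the $n+1$ points at infinity. What remains is one identity of
linear algebra.
\end{abstract}

\maketitle

\section{Introduction. Glutsyuk's formula}

Limit cycles that appear under a polynomial perturbation of a planar
Hamiltonian vector field are studied through the zeros of Abelian integrals.
One ingredient of the bound for the number of these zeros in \cite{GI} is an
exact formula for the determinant of the matrix of Abelian integrals, due to
A.~A.~Glutsyuk \cite{G1,G2}. The purpose of this paper is to prove that formula
(Theorem 1 below) by a short residue calculation.

We first fix the notation. Let $n\ge1$ and $N=n+1$. Let $h(x,y)$ be a complex
polynomial of degree $N$ with top homogeneous part
\begin{equation}
H(x,y)=\sum_{s=0}^{N}h_sx^{N-s}y^s .
\end{equation}
We always assume that $H$ is \emph{generic}, that is, has no multiple linear
factors. Then $h$ has $n^2$ critical points, counted with multiplicity; let
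$a_1,\dots,a_{n^2}$ be its values at them. Enumerate the monomials $x^ly^m$
with $0\le l,m\le n-1$ as $e_1,\dots,e_{n^2}$, and put
\begin{equation}\label{forms}
d(j)=\deg e_j,\qquad \omega_j=ye_j\,dx .
\end{equation}
For a noncritical $t$ choose a basis $\alpha_1,\dots,\alpha_{n^2}$ of
$H_1(\{h=t\},\mathbb Z)$, and put
\begin{equation}
D(t)=\det\Bigl(\int_{\alpha_r}\omega_j\Bigr)_{j,r=1}^{n^2}.
\end{equation}

\begin{remark}\label{sign}
Another choice of basis multiplies $D$ by $\pm1$, so any formula for $D$ is a
formula up to sign. The projective closures of the noncritical level curves are
smooth and transversal to the line at infinity. Hence these curves form a
locally trivial family, and $D^2$ is a single-valued holomorphic function of
the pair $(h,t)$.
\end{remark}

It was known before \cite{G1} that
\begin{equation}\label{shape}
D(t)=C(H)\prod_{s=1}^{n^2}(t-a_s),
\end{equation}
where the factor $C(H)$, defined up to sign, depends on $H$ alone. In
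\cite{G1} this is quoted as a result of Yu.~S.~Ilyashenko; see also
A.~N.~Varchenko \cite{V}, L.~Gavrilov \cite{Ga} and D.~Novikov \cite{N}. The
problem is to find $C(H)$.

The answer involves two kinds of polynomials in the coefficients of $H$. The
first is the discriminant $\Sigma=\Sigma(H)$. If $h_0\ne0$ and
$H=h_0\prod_{\nu=0}^n(x-b_\nu y)$, then
\begin{equation}\label{disc}
\Sigma=h_0^{2n}V^2,\qquad V=\prod_{0\le\mu<\nu\le n}(b_\nu-b_\mu).
\end{equation}
Next, for $1\le k\le n-1$ consider the $2k$ polynomials
\[
x^ay^{k-1-a}H_x,\qquad x^ay^{k-1-a}H_y,\qquad 0\le a<k,
\]
of degree $n+k-1$. Exactly $2k$ monomials of this degree are not among the
$e_j$, namely those divisible by $x^n$ or by $y^n$. Let $E_{n,k}$ be the
$2k\times2k$ matrix of the coefficients of these polynomials at these
monomials. Up to the order of rows and columns, it is the matrix written out
in \cite[formula (6)]{G1}.

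\begin{theorem}[Glutsyuk \cite{G1}]
For every $n\ge1$ and every generic $H$,
\begin{gather}
C(H)=\pm c_n\,\Sigma^{\frac12-n}\prod_{k=1}^{n-1}\det E_{n,k},\label{main}\\
c_n=(-1)^{\frac{n(3n-1)}4}\,
\frac{(2\pi)^{\frac{n(n+1)}2}(n+1)^{\frac{n^2+n-4}2}((n+1)!)^n}
{\prod_{m=1}^{n-1}(m+n+1)!}.\label{const}
\end{gather}
\end{theorem}

Here $(-1)^{n(3n-1)/4}$ stands for $i^{n(3n-1)/2}$. The sign in \eqref{main}
reflects the choice of the homology basis and of the square root of $\Sigma$.

The proof in \cite{G1} studies $C(H)$ as a function of $H$. It finds the zeros
of this function and their multiplicities by means of a nondegeneracy
criterion of Ilyashenko, and bounds its growth near $\Sigma=0$ by Deligne's
regularity theorem. This gives \eqref{main} with an unknown constant. The
constant is then found on the Fermat curve, from an explicit homology basis, an
$n^2\times n^2$ determinant of roots of unity and a product of $n^2$ beta
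integrals. The proof below needs none of these steps. It works on a single
curve $H=1$, and the only periods it evaluates are residues.

The tools are classical. The use of the bilinear relations to evaluate a full
determinant of periods generalizes Legendre's relation for elliptic integrals,
and is well known as a principle (cf.\ the introduction to \cite{T}). Formula
\eqref{cup} below is an elementary counterpart of the description of the cup
product on a hypersurface by J.~Carlson and P.~Griffiths \cite{CG}. Lemma 2 is
a variant of the classical relations between Hankel determinants and minors of
the Sylvester matrix. Both are proved here directly. We do not know of an
earlier derivation of Theorem 1 along these lines.

\begin{example}
For $n=2$ the theorem reads
\[
C(H)=\pm36\pi^3i\,(9h_0h_3-h_1h_2)\,\Sigma^{-3/2}.
\]
In particular $C(H)=0$ for the generic cubic $x^3+xy^2$. So the inequality
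$C(H)\neq0$, which accompanies \eqref{shape} in \cite{G1}, requires the
additional assumption that all $\det E_{n,k}\ne0$. Our proof does not use it.
\end{example}

\section{Residues at infinity. Proof of Theorem 1}

\subsection{Plan of the proof. Reduction to two lemmas}

Taking $h=H$ and $t=1$ in \eqref{shape}, we see that $C(H)$ is the determinant
of the periods of the $\omega_j$ on the curve $F=\{H=1\}$. The squares of both
sides of \eqref{main} are continuous on the set of generic $H$
(Remark~\ref{sign}), so we may assume that $h_0\ne0$.

For a homogeneous polynomial $f(x,y)$ we write $f(u)$ for $f(u,1)$. Put
\begin{equation}\label{pair}
p(u)=H(u,1)=h_0\prod_{\nu=0}^n(u-b_\nu),\qquad
\langle f_1,f_2\rangle=\sum_{\nu=0}^n\frac{f_1(b_\nu)f_2(b_\nu)}{p'(b_\nu)^2}.
\end{equation}
For $0\le k\le n-1$ there are $n-k$ monomials $e_j$ in each of the degrees
$n-1\pm k$. So for $1\le k\le n-1$ we have a square matrix
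\[
G_k=\bigl(\langle e_j,e_r\rangle\bigr),\qquad d(j)=n-1+k,\quad d(r)=n-1-k .
\]
Instead of the forms $\omega_j$ we shall use the more symmetric forms
\[
\theta_j=e_j\,(y\,dx-x\,dy).
\]

\begin{lemma}
On the curve $F$,
\[
\det\Bigl(\int_{\alpha_r}\theta_j\Bigr)
=\pm(2\pi i)^{\frac{n(n+1)}2}N^{n^2}\,\Sigma^{-\frac12}
\prod_{k=1}^{n-1}\frac{\det G_k}{k^{\,n-k}} .
\]
\end{lemma}

\begin{lemma}
For $1\le k\le n-1$ one has $\det E_{n,k}=\pm N^{k-1}\,\Sigma\,\det G_k$.
\end{lemma}

Their proofs occupy Subsections 2.2 and 2.3. We now deduce Theorem 1 from
them. If $e_j=x^ly^m$, then
\[
(l+m+2)\,\omega_j=(m+1)\,\theta_j+d(x^{l+1}y^{m+1}).
\]
Hence $C(H)$ is the determinant of Lemma 1 multiplied by
\[
\prod_{l,m=0}^{n-1}\frac{m+1}{l+m+2}
=(n!)^n\prod_{m=0}^{n-1}\frac{(m+1)!}{(m+N)!}
=\frac{(n!)^{n+1}\prod_{k=1}^{n-1}k^{\,n-k}}{N!\,\prod_{m=1}^{n-1}(m+N)!}.
\]
The factors $k^{n-k}$ cancel. Substituting Lemma 2 and $n!=N!/N$, we obtain
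\eqref{main} with the constant
\[
(2\pi i)^{\frac{n(n+1)}2}\,N^{\,n^2-\frac{(n-1)(n-2)}2-(n+1)}\,
\frac{(N!)^n}{\prod_{m=1}^{n-1}(m+N)!}.
\]
The exponent of $N$ equals $(n^2+n-4)/2$. The exponents of $i$ here and in
\eqref{const} differ by the even number $n(n-1)$. So this constant is
$\pm c_n$, and Theorem 1 is reduced to the two lemmas.

\subsection{The bilinear relations. Proof of Lemma 1}

The projective closure $\overline F$ of $F$ is a smooth curve of degree $N$, so
its genus is $g=n(n-1)/2$. In the coordinates $u=x/y$, $z=1/y$ its equation is
$p(u)=z^N$, and its points at infinity are $P_\nu=(b_\nu,0)$, $0\le\nu\le n$.
At $P_\nu$ the function $z$ is a local parameter, and $u=b_\nu+O(z^N)$. Since
$y\,dx-x\,dy=z^{-2}du$ and $p'(u)\,du=Nz^n\,dz$, near $P_\nu$ we have
\begin{equation}\label{local}
\theta_j=N\frac{e_j(u)}{p'(u)}\,z^{\,n-1-d(j)}\,\frac{dz}z
=N\Bigl(\frac{e_j(b_\nu)}{p'(b_\nu)}+O(z^N)\Bigr)z^{\,n-1-d(j)}\,\frac{dz}z .
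\end{equation}
The remainder contributes a holomorphic form, because $d(j)\le2n-2$. Thus the
$\theta_j$ fall into three groups:
\begin{itemize}
\item[(I)] the $g$ forms with $d(j)<n-1$ are holomorphic on $\overline F$;
\item[(II)] the $g$ forms with $d(j)>n-1$ have zero residues;
\item[(III)] the $n$ forms with $d(j)=n-1$ have the residue
$Ne_j(b_\nu)/p'(b_\nu)$ at $P_\nu$.
\end{itemize}

As a basis of $H_1(F,\mathbb Z)$ take a canonical system of cycles
$A_1,\dots,A_g$, $B_1,\dots,B_g$ on $\overline F$ avoiding the points $P_\nu$,
together with small circles around $P_1,\dots,P_n$. The forms (I) and (II) have
zero integrals over the circles. So the period matrix is block triangular, and
its determinant is $\pm\det R\,\det\Pi$. Here $R$ consists of the integrals of
the forms (III) over the circles, and $\Pi$ consists of the integrals of the
forms (I), (II) over the cycles $A_s,B_s$. Rows correspond to forms.

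For the forms (III) the $e_j(u)$ are $1,u,\dots,u^{n-1}$. Vandermonde's formula
and the identity $p'(b_\nu)=h_0\prod_{\mu\ne\nu}(b_\nu-b_\mu)$ give
\begin{equation}\label{R}
\det R=\pm(2\pi iN)^n\,
\frac{\prod_{1\le\mu<\nu\le n}(b_\nu-b_\mu)}{\prod_{\nu=1}^np'(b_\nu)}
=\pm\frac{(2\pi iN)^n}{h_0^nV}=\pm(2\pi iN)^n\,\Sigma^{-\frac12}.
\end{equation}

To find $\det\Pi$ we use Riemann's bilinear relation
\cite[Chapter 2, Section 2]{GH}. If $\varphi$ is a holomorphic form on
$\overline F$, and $\psi$ is a meromorphic form with zero residues and no poles
outside the $P_\nu$, then
\begin{equation}\label{riemann}
[\varphi,\psi]:=\sum_{s=1}^g\Bigl(\int_{A_s}\varphi\int_{B_s}\psi
-\int_{B_s}\varphi\int_{A_s}\psi\Bigr)
=2\pi i\sum_{\nu=0}^n\res_{P_\nu}(\Phi_\nu\psi),
\end{equation}
where $\Phi_\nu$ is any primitive of $\varphi$ near $P_\nu$. (This is the
residue theorem on the polygon obtained by cutting $\overline F$ along the
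canonical cycles.)

In particular, the bracket of two forms (I) is zero. Therefore
\[
\Pi\begin{pmatrix}0&I_g\\-I_g&0\end{pmatrix}\Pi^{T}
=\begin{pmatrix}0&M\\-M^{T}&*\end{pmatrix},
\]
where $M$ is the $g\times g$ matrix of the brackets of the forms (I) with the
forms (II). Taking determinants, we get $\det\Pi=\pm\det M$.

Let $d(r)=n-1-k'$ and $d(j)=n-1+k$, where $1\le k,k'\le n-1$. By
\eqref{local}, near $P_\nu$ the form $\theta_r$ has the primitive
\[
\frac N{k'}\,\frac{e_r(b_\nu)}{p'(b_\nu)}\,z^{k'}+O(z^N),
\qquad\text{while}\qquad
\theta_j=\Bigl(N\frac{e_j(b_\nu)}{p'(b_\nu)}\,z^{-k-1}+O(1)\Bigr)dz .
\]
Only the product of the two leading terms can have a residue. So
\eqref{riemann} gives
\begin{equation}\label{cup}
[\theta_r,\theta_j]=\frac{2\pi iN^2}{k}\,\langle e_j,e_r\rangle
\ \text{ if } k'=k,\qquad [\theta_r,\theta_j]=0\ \text{ if } k'\ne k .
\end{equation}
Thus $M$ is block diagonal, and
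\[
\det\Pi=\pm\prod_{k=1}^{n-1}\Bigl(\frac{2\pi iN^2}k\Bigr)^{n-k}\det G_k
=\pm(2\pi iN^2)^g\prod_{k=1}^{n-1}\frac{\det G_k}{k^{\,n-k}}.
\]
(For $n=1$ the matrix $\Pi$ is empty and its determinant is $1$.) Multiplying
by \eqref{R} gives Lemma 1, since $n+g=n(n+1)/2$ and $n+2g=n^2$. \qed

\subsection{A determinant identity. Proof of Lemma 2}

Given $s$ polynomials in $u$ of degree less than $s$, we denote by $|\dots|$
the determinant of the $s\times s$ matrix of their coefficients. Let $q$ be the
list of the $n-k$ monomials $e_j(u)$ with $d(j)=n+k-1$. We have $H_x(u,1)=p'$
and, by Euler's identity, $H_y(u,1)=Np-up'$. Expansion along the rows $q$ shows
that
\begin{equation}\label{E}
\det E_{n,k}=\pm\bigl|\,u^a(Np-up')\ (0\le a<k);\ \ u^ap'\ (0\le a<k);\ \ q\,\bigr| .
\end{equation}
Adjoin one more polynomial, $u^kp'$. It is the only one of degree $n+k$, so the
determinant is multiplied, up to sign, by its leading coefficient $Nh_0$. Now
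add $u^{a+1}p'$ to $u^a(Np-up')$ for each $a<k$. We get
\begin{equation}\label{Delta}
Nh_0\det E_{n,k}=\pm N^k\Delta,\qquad
\Delta=\bigl|\,u^ap\ (0\le a<k);\ \ u^ap'\ (0\le a\le k);\ \ q\,\bigr| .
\end{equation}

On the space of polynomials $f=\sum_{s=0}^{n+k}f_su^s$ consider the linear map
\[
Lf=\bigl(f_{n+1},\dots,f_{n+k};\ \
\langle f,u^n\rangle,\dots,\langle f,u^{n-k}\rangle;\ \
\langle f,u^{n-k-1}\rangle,\dots,\langle f,1\rangle\bigr)
\]
to $\mathbb C^{n+k+1}$. Its first $k$ components are coordinate functions. So,
by \eqref{pair} and Vandermonde's formula, its determinant in the monomial
basis is
\[
\det L=\pm\det\bigl(\langle u^a,u^c\rangle\bigr)_{a,c=0}^n
=\pm\frac{V^2}{\prod_{\nu=0}^np'(b_\nu)^2}
=\pm\frac{V^2}{h_0^{2n+2}V^4}=\pm\frac1{h_0^2\,\Sigma}.
\]

Apply $L$ to the rows of $\Delta$. Clearly $\langle u^ap,u^c\rangle=0$. The
residue theorem for the form $u^{a+c}du/p$ gives
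\[
\langle u^ap',u^c\rangle=\sum_{\nu=0}^n\frac{b_\nu^{a+c}}{p'(b_\nu)}=
\begin{cases}0,&a+c<n,\\ 1/h_0,&a+c=n.\end{cases}
\]
Finally, $u^{n-k-1},\dots,1$ are exactly the $e_r(u)$ with $d(r)=n-1-k$. Hence
the resulting matrix, cut into blocks of sizes $k$, $k+1$, $n-k$, is
\[
\begin{pmatrix}T_1&0&0\\ *&T_2&0\\ *&*&G_k\end{pmatrix},
\]
where $T_1$ and $T_2$ are triangular, with diagonal entries $h_0$ and $1/h_0$
respectively. Therefore $\Delta\det L=\pm h_0^{-1}\det G_k$, that is,
$\Delta=\pm h_0\Sigma\det G_k$. Substitution in \eqref{Delta} gives Lemma 2,
and with it Theorem 1. \qed

\begin{remark}
In \cite{G2} the formula is extended to other tuples of homogeneous forms. The
proof above extends in the same way. Let $\omega_j$ be any 1-form whose
coefficients are homogeneous polynomials of degree $d(j)+1$, and write
$d\omega_j=q_j\,dy\wedge dx$. Let $Q_d$ be the determinant of the coefficients
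of the $q_j$ with $d(j)=d$, supplemented for $d\ge n$ by the polynomials
$x^ay^{d-n-a}H_x$ and $x^ay^{d-n-a}H_y$, $0\le a\le d-n$. Then the determinant
of the periods on $F$ equals
\[
\pm c_n\,(n!)^{-n}\,\Sigma^{\frac12-n}\prod_{d=0}^{2n-2}Q_d .
\]
Indeed, the form $(d(j)+2)\,\omega_j-q_j(y\,dx-x\,dy)$ is closed on
$\mathbb C^2$, hence exact, so the factor $\prod_{l,m}(m+1)=(n!)^n$ no longer
appears. For $d<n$, expressing the $q_j$ through the monomials contributes the
factor $Q_d$. For $d\ge n$, the fact that the $e_j$ are monomials was used only
in \eqref{E}, whose right-hand side now becomes $\pm Q_{n+k-1}$.
\end{remark}

\subsection{Complement: dependence on $t$. Proof of (\ref{shape})}

Formula \eqref{shape} enters Theorem 1 only as the definition of $C(H)$. For
the reader's convenience we recall its standard proof, cf.\ \cite{Ga} and
\cite[Section 2]{N}. Here $C(H)$ denotes the determinant of the periods of the
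forms \eqref{forms} on $F$.

Let $\lambda^N=t$. The substitution $(x,y)\mapsto(\lambda x,\lambda y)$ turns
$\{h=t\}$ into the curve $\{\lambda^{-N}h(\lambda x,\lambda y)=1\}$, whose
equation tends to $H=1$ as $t\to\infty$. It multiplies $\omega_j$ by
$\lambda^{d(j)+2}$, and $\sum_j(d(j)+2)=n^2N$. By Remark~\ref{sign},
\begin{equation}\label{limit}
D(t)^2\Big/\prod_{s=1}^{n^2}(t-a_s)^2\ \longrightarrow\ C(H)^2
\qquad\text{as } t\to\infty .
\end{equation}

Suppose first that the $a_s$ are distinct. Then near each critical point
$h-a_s=XY$ in suitable local coordinates. The vanishing cycle
$\delta=\{h=t,\ |X|=|Y|\}$ bounds in $\mathbb C^2$ a disc of area $O(|t-a_s|)$,
over which $dX\wedge dY$ has the integral $\pm2\pi i(t-a_s)$. By Stokes'
formula, all the integrals $\int_\delta\omega_j$ are $O(|t-a_s|)$, and
$\int_\delta y\,dx\neq0$ for $t\ne a_s$ close to $a_s$. So $\delta$ can be
included in a basis of the rational homology of the level curve. As $t\to a_s$
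with bounded $\arg(t-a_s)$, the other cycles of this basis have representatives
of bounded length in a fixed ball: this is clear for arcs in the annulus
$XY=t-a_s$, and outside the annulus the family of curves is trivial. Their
periods are therefore bounded, and $D(t)=O(|t-a_s|)$. Thus the left-hand side
of \eqref{limit} is an entire function, and by Liouville's theorem it equals
$C(H)^2$.

For an arbitrary $h$, adding a small generic linear function makes the $a_s$
distinct and does not change $H$. Formula \eqref{shape} follows by continuity.
\qed

\end{document}
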